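\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Fb}{\overline{\FDP}}
\newcommand{\Loc}{\Fb^{\mathrm{Loc}}}
\newcommand{\Foc}{\Fb^{\mathrm{Foc}}}
\newcommand{\hk}{\hat{k}}
\newcommand{\hr}{\hat{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Phib}{\overline{\Phi}}
\newcommand{\scl}[1]{\langle #1\rangle}

\title{False discovery proportion envelopes\\ with optimal rates of $m$-consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

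\begin{document}
\maketitle

\begin{abstract}
\citet{MBR} built confidence envelopes for the false discovery proportion (FDP) that approach the nominal level $\alpha$ when evaluated at a false discovery rate controlling procedure. Their rates in sparse models carry an iterated logarithm. We remove it in the top-$k$ and pre-ordered (knockoff) settings, with an explicit envelope whose shape is learned from the same $p$-values and whose coverage remains simultaneous and nonasymptotic. If the procedure makes $\hr_\alpha$ rejections at level $\alpha$, the only iterated logarithm left is that of $\hr_\alpha/\hr_a$, for any fixed $a<\alpha$. The envelope is therefore $m$-consistent as soon as $\hr_\alpha\to\infty$, and it converges at rate $\hr_\alpha^{-1/2}$ when this ratio is bounded. In the top-$k$ setting, we prove that the dependence on the ratio is optimal, leading constant included, and that no fixed confidence band for the empirical distribution function adapts to sparsity in this way. A variant also comes arbitrarily close to the central limit constant at a chosen level.
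\end{abstract}

\section{Introduction}

\subsection{Background}

The false discovery rate (FDR) of \citet{BH} is the mean of the false discovery proportion (FDP), and controlling it does not bound the FDP of the data set at hand. Confidence envelopes provide such a bound, simultaneously over many rejection sets \citep{GW,GS,BNR}. \citet{KR} obtained envelopes along the paths followed by the usual FDR procedures, and sharper ones for knockoffs were given by \citet{Ebadi} and \citet{Li}.

\citet{MBR} (MBR below) asked that an envelope, evaluated at an FDR procedure of level $\alpha$, be asymptotically at most $\alpha$ as the number $m$ of hypotheses grows. They named this property $m$-consistency. Their Wellner envelope has it for the Benjamini--Hochberg (BH) procedure when the number $\hr_\alpha$ of rejections is much larger than $\log\log m$. In sparse Gaussian models, it exceeds $\alpha$ by a term of order $(\log\log m/\hr_\alpha)^{1/2}$. Later work has treated heterogeneous nulls \citep{Pa}, interpolation \citep{Pb} and conformal $p$-values \citep{Song}. To our knowledge, it has not improved this condition or this rate.

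\subsection{New insight: spending the error along FDR levels}

A confidence band for the null $p$-values must share its error probability among about $\log m$ scales, and this produces the iterated logarithm. In a given model, however, the rejection sets for all levels of interest typically lie on a bounded number of scales. Which scales these are depends on the unknown sparsity.

Our starting point is that the relevant scales are determined by the \emph{non-null} $p$-values, up to a small perturbation. An oracle knowing these $p$-values could spread the error probability uniformly over FDR levels and send each share to the corresponding scale. By independence, its band would be valid. We compute lower confidence bounds on the oracle's shares and use these in their place.

The ingredients have precedents. Taking the worst case over a preliminary confidence set is due to \citet{BB}, and underlies the locally simultaneous inference of \citet{ZF}. Conditioning on the non-null $p$-values is what allows the step-down procedures of \citet{GR} and \citet{Luo} to use pointwise quantiles, for one rejection set at one level chosen beforehand. Within a scale we stitch linear boundaries, as in \citet{Howard}.

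\subsection{Settings}

We observe $p$-values $p_1,\dots,p_m$. The set of true nulls is $\cH_0$, and $m_0=|\cH_0|$, $m_1=m-m_0$, $\pi_0=m_0/m$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
There is a $\sigma$-field $\cA$ for which $\cH_0$ and $(p_i)_{i\notin\cH_0}$ are measurable, and given which the null $p$-values are independent with $\P(p_i\le t\mid\cA)\le t$ for all $t\in[0,1]$.
\end{assumption}

It holds in the top-$k$ and pre-ordered settings of MBR, where all $p$-values are independent. Each setting comes with a nested path $\emptyset=R_0\subset\dots\subset R_m$ and an estimate $x_k$ of $V_k=|R_k\cap\cH_0|$. Let $r_k=|R_k|$ and $\FDP(R_k)=V_k/(1\vee r_k)$. A $(1-\delta)$-confidence envelope is a sequence of statistics $\Fb_k$ such that
\begin{equation}\label{cov}
\P\big(\forall k\ge1,\ \FDP(R_k)\le\Fb_k\big)\ge1-\delta .
\end{equation}
With the convention $\max\emptyset=\sup\emptyset=0$, the reference procedure at level $\alpha\in(0,1)$ and its number of rejections are
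\begin{equation}\label{proc}
\hk_\alpha=\max\{k: x_k\le\alpha(1\vee r_k)\},\qquad
\hr_\alpha=r_{\hk_\alpha}=\max\{r_k:x_k\le\alpha r_k\}.
\end{equation}
We write $\FDP_\alpha=\FDP(R_{\hk_\alpha})$ and $\Fb_\alpha=\Fb_{\hk_\alpha}$, and call $\Fb_\alpha-\alpha$ the \emph{gap}. An envelope is \emph{$m$-consistent} along a sequence of models if the positive part of the gap tends to $0$ in probability. Finally, $\Phi=1-\Phib$ is the standard normal c.d.f.\ and $z_\delta=\Phib^{-1}(\delta)$.

\subsection{Contributions}

Table~\ref{tab} compares our rates with those of MBR. In more detail:
\begin{itemize}
\item We define an envelope, `Loc', with no tuning parameter (Theorem~\ref{th:valid}). For every data set, its gap is bounded in terms of $\hr_\alpha$ and $\hr_\alpha/\hr_a$, with no dependence on $m$ (Theorem~\ref{th:rate}).
\item In the top-$k$ setting, no confidence bound has a better dependence on this ratio, even in the leading constant (Theorem~\ref{th:lower}).
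\item In the sparse Gaussian model, the gap is at most of order $\hr_\alpha^{-1/2}$ for all sparsities and levels at once (Proposition~\ref{prop:gauss}). Fixed bands cannot achieve this (Proposition~\ref{prop:fixed}).
\item A second envelope, `Foc', also comes arbitrarily close to the best possible constant $z_\delta$ at one chosen level (Theorem~\ref{th:foc} and Proposition~\ref{prop:gauss}).
\item All the upper bounds extend to the pre-ordered setting, hence to knockoffs (Theorem~\ref{th:pre}).
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|cc|}
\hline
 & MBR & Loc (new)\\\hline
Top-$k$: condition for $m$-consistency & $\hr_\alpha/\log\log m\to\infty$ & $\hr_\alpha\to\infty$\\
Top-$k$: sparse Gaussian model & $(\log\log m/m^{1-\beta})^{1/2}$ & $m^{-(1-\beta)/2}$\\
Pre-ordered: $\hr_\alpha/\hr_a$ bounded & $(\log\log\hr_\alpha/\hr_\alpha)^{1/2}$ at best & $\hr_\alpha^{-1/2}$\\\hline
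\end{tabular}
\caption{Consistency condition (first row) and order of the gap (other rows).}\label{tab}
\end{table}

\section{Results in the top-$k$ case}\label{sec:topk}

\subsection{Top-$k$ setting}

Here $R_k=\{i:p_i\le p_{(k)}\}$ and $x_k=mp_{(k)}$ for $k\ge1$, and $x_0=0$. Then \eqref{proc} is the BH procedure, and exactly $\hr_\alpha=\hk_\alpha$ of the $p$-values are at most $\alpha\hr_\alpha/m$. So that the formulas below can be reused in Section~\ref{sec:pre}, we set
\begin{equation}\label{conv}
B=0,\qquad\sigma=1,\qquad x_k^-=x_k^+=x_k,\qquad N(y)=\#\{i\le m:mU_i\le y\},
\end{equation}
where the $U_i$ are i.i.d.\ uniform on $[0,1]$.

\subsection{Existing envelopes}

A \emph{fixed band} is a deterministic function $g_m$ with $\P(\forall y\in[0,m],\,N(y)\le g_m(y))\ge1-\delta$. It yields the envelope
\begin{equation}\label{fixed}
\Fb_k=1\wedge\big(g_m(mp_{(k)})/k\big).
\end{equation}
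The Simes, DKW, KR and Wellner envelopes studied by MBR are of this form, as are those derived from the bands of \citet{DW}. When $m/\hr_\alpha\to\infty$ and the Wellner bound is consistent, its gap is equivalent to $(8\alpha\log\log(m/\hr_\alpha)/\hr_\alpha)^{1/2}$.

\subsection{New envelope}

We first attach an interval $[n^-,n^+]$ to each integer $n\ge0$:
\begin{equation}\label{pm}
n^\pm=\big(\sqrt n\pm\sqrt{\eta_n}\big)_+^2,\qquad \eta_n=\log\big(12(n+1)(n+2)/\delta\big).
\end{equation}
For $q\in(0,1)$, we then form a pessimistic and an optimistic version of $\hr_q$,
\[
\rho^-(q)=\max\{r_k^-:x_k^+\le qr_k^-\}\ \le\ \rho^+(q)=\max\{r_k^+:x_k^-\le qr_k^+\},
\]
where $k$ ranges over $\{0,\dots,m\}$. Call $\scl y=\lfloor\log(1\vee y)\rfloor$ the \emph{scale} of $y$, and let $J^\pm(q)=\scl{q\rho^\pm(q)}$. Scale $j\ge0$ receives the weight
\begin{equation}\label{weight}
\hat w_j=\omega(j)+\int_0^1\omega\big(\max\{j-J^-(q),\,J^+(q)-j\}\big)\,dq,\qquad
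\omega(d)=\frac1{4(d+2)\log^2(d+2)} .
\end{equation}
Last, put
\[
\varphi(L)=L+\log(2+L),\qquad
\hat\ell_j=\varphi\Big(\log\frac3{\delta\hat w_j}\Big),\qquad
\Psi(y,\ell)=y+\sigma\sqrt{2y\ell}+\sigma^2\ell .
\]

\begin{theorem}\label{th:valid}
For all $m\ge1$ and $\delta\in(0,1)$, the coverage \eqref{cov} holds for
\begin{equation}\label{loc}
\Loc_k:=1\wedge\inf_{y\ge1\vee x_k}\frac{\Psi(y,\hat\ell_{\scl y})}{1\vee r_k}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:valid}. Computing \eqref{loc} requires no simulation: the $\rho^\pm$ are step functions obtained by sorting, the integral is a finite sum, and the infimum is attained at $1\vee x_k$ or at a power of $e$.

\subsection{FDP confidence bounds for BH and $m$-consistency}

Our main result is a deterministic inequality, proved in Section~\ref{pf:rate}.

\begin{theorem}\label{th:rate}
For each $\gamma\in(0,1)$ there is a constant $C$, depending only on $\gamma$ and $\delta$, with the following property. For all $m$, all $p$-values and all $0<a<\alpha<1$ with $\alpha-a\ge\gamma$ and $\hr_\alpha\ge1$,
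\begin{equation}\label{rate}
\Loc_\alpha\le\alpha+\sigma\sqrt{\frac{2\alpha\ell}{\hr_\alpha}}+\frac{\sigma^2\ell}{\hr_\alpha},
\qquad \ell=\Lambda+3\log(1+\Lambda)+C,\quad \Lambda=\log\log\frac{e\,\hr_\alpha}{1\vee\hr_a}.
\end{equation}
\end{theorem}

The level $a$ appears only in the analysis; the envelope depends on neither $a$ nor $\alpha$.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Along any sequence of models with $\hr_\alpha\to\infty$ in probability, Loc is $m$-consistent, and its gap is at most $(1+o_P(1))\,\sigma(2\alpha\log\log\hr_\alpha/\hr_\alpha)^{1/2}$.
\item[(ii)] For $0<a<\alpha_0<1$ there is a constant $C'$, independent of $m$ and of the data, such that
\[
\sup_{\alpha\in[\alpha_0,1)}\big(\Loc_\alpha-\alpha\big)\le C'(1\vee\hr_a)^{-1/2}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $a=\alpha/2$ and use $\Lambda\le\log\log(e\hr_\alpha)$. For (ii) we may assume $\hr_a\ge1$. Then $\ell$ is at most a constant times $\hr_\alpha/\hr_a$.
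\end{proof}

The term $\Lambda$ cannot be reduced, because the true FDP can be that large.

\begin{theorem}\label{th:lower}
Fix $0<a<\alpha<1$ and $\eps\in(0,1)$. Let $n_m\ge1$ and $\Gamma_m\to\infty$ satisfy $n_m\Gamma_m=o(m^{2/3})$. There is a sequence of models with independent $p$-values, uniform under the null, in which, with probability tending to $1$, we have $n_m\le\hr_a$, $\ n_m\Gamma_m^{1/3}\le\hr_\alpha\le n_m\Gamma_m$ and
\begin{equation}\label{lower}
\FDP_\alpha\ge\alpha+\sqrt{2(1-\eps)\,\alpha\log\log\Gamma_m/\hr_\alpha}.
\end{equation}
Consequently, every $(1-\delta)$-confidence bound for $\FDP_\alpha$ is at least the right-hand side of \eqref{lower} with probability at least $1-\delta-o(1)$.
\end{theorem}

The proof is in Section~\ref{pf:lower}. In these models $\hr_\alpha/\hr_a\le\Gamma_m$, so \eqref{rate} and \eqref{lower} match. Taking $n_m=1$ shows that Corollary~\ref{cor}(i) is sharp as well. The theorem applies to all bounds, including those improved by closed testing \citep{GHS} and those valid only at the level $\alpha$.

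\begin{remark}\label{rem:dep}
Fixed bands stay valid if the non-null $p$-values depend on the null ones. No envelope valid in that generality can satisfy \eqref{rate}; see the end of Section~\ref{pf:lower}.
\end{remark}

\subsection{The constant at a chosen level}

Suppose that one level $\alpha_0$ is of special interest. Choose $\delta_1\in(0,\delta)$ and $\eps\in(0,1)$, and compute $\rho^\pm$ and $\Loc$ with $\delta_0=(\delta-\delta_1)/2$ in place of $\delta$. Let $Q(\xi)$ be the $(1-\delta_1)$-quantile of $N(\xi)$, let $\xi^\pm=1\vee\big((1-\eps^2)\alpha_0\rho^\pm(\alpha_0)\big)$, and define
\begin{align*}
\Xi(\xi,x)&=Q(\xi)+\Big(1+\frac1{2\eps\sqrt\xi}\Big)\big((x-\xi)_++B\big)+\sigma^2\big(1+\eps\sqrt\xi\big)\log(1/\delta_0),\\
\Foc_k&:=\Loc_k\wedge\sup_{\xi\in[\xi^-,\xi^+]}\frac{\Xi(\xi,x_k)}{1\vee r_k}.
\end{align*}
Call a sequence of models \emph{regular at $\alpha_0$} if $\hr_{\alpha_0}\to\infty$ in probability and, for every $\theta>0$, there are levels $a<\alpha_0<a'$ with $\P(\hr_{a'}\le(1+\theta)\hr_a)\to1$.

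\begin{theorem}\label{th:foc}
The envelope Foc satisfies \eqref{cov}, and it satisfies \eqref{rate} with $C$ depending on $\delta_0$. If $\delta<1/2$ and $z>z_\delta$, one can choose $\delta_1$ and $\eps$ so that, for every sequence of models regular at $\alpha_0$,
\begin{equation}\label{sharp}
\P\Big(\Foc_{\alpha_0}\le\alpha_0+z\sigma\sqrt{\alpha_0/\hr_{\alpha_0}}\Big)\to1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:foc}.

\subsection{Rates in a prototypical model}

In the sparse one-sided Gaussian location model of MBR, $p_i=\Phib(X_i)$ for independent normal variables $X_i$ of unit variance. The null means are $0$, and there are $m_1=\lfloor cm^{1-\beta}\rfloor$ alternatives of mean $\mu_m=\sqrt{2\beta\log m}+b$. The parameters $b>0$, $c\in(0,1)$ and $\beta\in[0,1)$ are fixed.

\begin{proposition}\label{prop:gauss}
In this model, for all $\alpha_0,\alpha\in(0,1)$:
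\begin{itemize}
\item[(i)] $\sup_{\alpha'\in[\alpha_0,1)}\big(\Loc_{\alpha'}-\alpha'\big)_+=O_P\big(m^{-(1-\beta)/2}\big)$;
\item[(ii)] if $\beta>0$, then $\hr_\alpha/m_1\to\Phi(b)/(1-\alpha)$ in probability, so the model is regular at every level;
\item[(iii)] if $\beta>0$, every $(1-\delta)$-confidence bound $\Fb_\alpha$ for $\FDP_\alpha$ satisfies, for all $z<z_\delta$,
\[
\liminf_{m}\P\Big(\Fb_\alpha>\pi_0\alpha+z\sqrt{\alpha/\hr_\alpha}\Big)\ge\Phib(z)-\delta>0 .
\]
If $\beta>1/3$, this also holds with $\alpha$ in place of $\pi_0\alpha$.
\end{itemize}
\end{proposition}

The proof is in Section~\ref{pf:gauss}. For $\beta>1/3$ and $\delta<1/2$, the rate in (i) and the threshold $z_\delta$ in \eqref{sharp} are thus optimal, even among bounds that know the parameters of the model.

\subsection{Adaptive envelopes}

When $\beta\le1/3$, the factor $\pi_0$ matters at the scale $\hr_\alpha^{-1/2}$, and it pays to estimate $m_0$ as MBR do. Consider the bound of \citet{Storey} type
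\[
\hat m_0=m\wedge\Big(2\,\#\{i:p_i>1/2\}+\sqrt{2m\log(1/\delta')}\Big),\qquad\delta'\in(0,1).
\]

\begin{proposition}\label{prop:adapt}
Take the infimum in \eqref{loc} over $y\ge1\vee(\hat m_0p_{(k)})$, leaving the weights unchanged. The resulting envelope has coverage at least $1-\delta-\delta'$. In the Gaussian model with $\beta\ge1/5$, its value at $\hk_\alpha$ is at most $\pi_0\alpha+O_P(m^{-(1-\beta)/2})$.
\end{proposition}

The proof is in Section~\ref{pf:adapt}. By Proposition~\ref{prop:gauss}(iii), this rate is optimal when $\delta+\delta'<1/2$.

\subsection{Comparison to fixed bands}

A better choice of $g_m$ in \eqref{fixed} would not have improved the rate of MBR.

\begin{proposition}\label{prop:fixed}
Let $(g_m)$ be any sequence of fixed bands and let $\alpha,\eps\in(0,1)$. There is a subsequence of values of $m$ along which, for Lebesgue-almost every $\beta\in(0,1)$, the envelope \eqref{fixed} satisfies, in the Gaussian model,
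\[
\P\Big(\Fb_\alpha\ge\alpha+\sqrt{2(1-\eps)\,\alpha\log\log m/\hr_\alpha}\Big)\to1 .
\]
\end{proposition}

The proof is in Section~\ref{pf:fixed}.

\section{Results in the pre-ordered case}\label{sec:pre}

\subsection{Pre-ordered setting}

The hypotheses are now labelled according to a prior ordering. Fix $0<s\le\lambda<1$ and let
\[
R_k=\{i\le k:p_i\le s\},\qquad d_k=\#\{i\le k:p_i>\lambda\},\qquad B=\frac s{1-\lambda},\qquad x_k=B(1+d_k).
\]
Then \eqref{proc} is the procedure of \citet{LF} (LF), and $s=\lambda=1/2$ gives the knockoff filter of \citet{BC}. MBR have two $m$-consistent bounds here. The gap of their Freedman bound is at least of order $(\log\log\hr_\alpha/\hr_\alpha)^{1/2}$, and that of their KR-U bound is of order $(\log\hr_\alpha/\hr_\alpha)^{1/2}$.

\subsection{New envelopes and confidence bounds for LF}

Define Loc and Foc by the formulas of Section~\ref{sec:topk}, replacing \eqref{conv} by the above value of $B$ and
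\begin{equation}\label{convpre}
\sigma^2=1+B,\qquad x_k^\pm=B(1+d_k^\pm),\qquad N(y)=\sum_{1\le i\le y/B}G_i .
\end{equation}
The $G_i$ are i.i.d.\ with $\P(G_i=n)=B^n/(1+B)^{n+1}$ for $n\ge0$, so they have mean $B$ and variance $B\sigma^2$.

\begin{theorem}\label{th:pre}
Theorems~\ref{th:valid}, \ref{th:rate}, \ref{th:foc} and Corollary~\ref{cor} hold in the pre-ordered setting, with constants that also depend on $B$.
\end{theorem}

Sections~\ref{pf:valid}--\ref{pf:foc} treat the two settings together. The next result, proved in Section~\ref{pf:presharp}, shows that the constant $\sigma z_\delta$ is again the best possible.

\begin{proposition}\label{prop:presharp}
Let the first $m_1$ hypotheses be false with $p$-values $0$, and the others true with i.i.d.\ uniform $p$-values, where $m_1\to\infty$ and $m_1=o(m)$. This model is regular at every level $\alpha$. For $z<z_\delta$, every $(1-\delta)$-confidence bound for $\FDP_\alpha$ exceeds $\alpha+z\sigma\sqrt{\alpha/\hr_\alpha}$ with probability at least $\Phib(z)-\delta-o(1)$.
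\end{proposition}

\subsection{Rates in the generalized VCT model}

In the generalized varying coefficient two-groups (VCT) model of MBR, the pairs $(p_i,H_i)$ are independent. Hypothesis $i$ is false ($H_i=1$) with probability $\pi(m^{\beta-1}i)$, and $p_i$ has c.d.f.\ $F_{H_i}$ given $H_i$. Here $\beta\in[0,1)$, $\pi:[0,\infty)\to[0,1)$ and $F_0(t)\le t$ for all $t$. The critical level is
\[
\underline\alpha=\frac{1-\pi(0)+\pi(0)(1-F_1(\lambda))/(1-\lambda)}{1-\pi(0)+\pi(0)F_1(s)/s}.
\]

\begin{corollary}
Assume that $\pi$ is continuous at $0$, $F_0(s)=s$, $F_0(\lambda)=\lambda$ and $\underline\alpha<\alpha_0<1$. Then $\sup_{\alpha\in[\alpha_0,1)}(\Loc_\alpha-\alpha)_+=O_P(m^{-(1-\beta)/2})$.
\end{corollary}

\begin{proof}
Take $\underline\alpha<a_1<a<\alpha_0$ and $k=\lfloor tm^{1-\beta}\rfloor$. By continuity, if $t>0$ is small, then $\E x_k\le a_1\E r_k$ and $\E r_k\ge(1-\pi(0))sk/2$ for large $m$. By Chebyshev's inequality, $x_k\le ar_k$ and $r_k\ge\E r_k/2$ with probability tending to $1$. Hence $m^{1-\beta}/\hr_a=O_P(1)$, and Corollary~\ref{cor}(ii) applies.
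\end{proof}

\section{Conclusion}

The accuracy with which the FDP of an FDR procedure can be certified depends on how fast the number of rejections grows with the level. When it grows by a bounded factor, as in the Gaussian model, simultaneous nonasymptotic coverage costs nothing in the rate.

Some questions remain. The online setting of MBR is not covered, since our weights use the whole path. The optimal rate for approaching $\pi_0\alpha$ in the Gaussian model is not determined for $\beta<1/5$. We have not optimized the numerical constants, and we do not claim that Loc is below the earlier envelopes on every data set.

\appendix

\section{Proofs}

Sections~\ref{pf:valid}--\ref{pf:foc} cover both settings, and so also prove Theorem~\ref{th:pre}.

\subsection{Proof of Theorem~\ref{th:valid}}\label{pf:valid}

We condition on $\cA$ throughout. In the top-$k$ setting, let $r(t)=\#\{i:p_i\le t\}$ and $x(t)=mt$ for $t\in[0,1]$. In the pre-ordered setting, let $r(t)=r_t$ and $x(t)=x_t$ for $t\in\{0,\dots,m\}$. Denote the conditional means by $\bar r(t)$ and $\bar x(t)$, and define the oracle quantities
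\[
\rho(q)=\sup\{\bar r(t):\bar x(t)\le q\bar r(t)\},\qquad J(q)=\scl{q\rho(q)},\qquad
w_j=\omega(j)+\int_0^1\omega(|j-J(q)|)\,dq .
\]
Given $\cA$, they are deterministic. Comparison with an integral gives
\[
\sum_{d\in\mathbb Z}\omega(|d|)\le\frac14\Big(\frac1{2\log^22}+\frac2{\log2}\Big)<1,
\qquad\text{so}\qquad\sum_{j\ge0}w_j\le2 .
\]

\emph{The oracle band.} Let $N$ be given by Lemma~\ref{lem:dom}, and put $\ell_j=\varphi(\log(3/(\delta w_j)))$. By Lemma~\ref{lem:block} and a union bound over $j$, with probability at least $1-2\delta/3$,
\begin{equation}\label{oracle}
N(y)\le\Psi(y,\ell_{\scl y})\quad\text{for all }y\ge1 .
\end{equation}

\emph{Locating the oracle.} Apply Lemma~\ref{lem:pilot} to $r(\cdot)$ and, in the pre-ordered setting, also to $(d_k)$. With probability at least $1-\delta/3$, we have $r(t)^-\le\bar r(t)\le r(t)^+$ for all $t$ and, in the pre-ordered setting, $x_k^-\le\bar x(k)\le x_k^+$ for all $k$. We claim that on this event
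\begin{equation}\label{bracket}
\rho^-(q)\le\rho(q)\le\rho^+(q)\quad\text{for all }q\in(0,1).
\end{equation}
In the pre-ordered setting, this follows directly from the definitions.

In the top-$k$ setting, suppose first that $x_k\le qr_k^-$. We may assume $k\ge1$, since $r_0^-=0$. Then $t=p_{(k)}$ satisfies $\bar x(t)=x_k\le q\bar r(t)$, so $\rho(q)\ge\bar r(t)\ge r_k^-$. Conversely, suppose that $mt\le q\bar r(t)$, and let $k=r(t)$. Then $r_k=k$ and $x_k\le mt\le qr_k^+$, so $\bar r(t)\le r_k^+\le\rho^+(q)$. This proves \eqref{bracket}.

\emph{Conclusion.} By \eqref{bracket}, $J^-(q)\le J(q)\le J^+(q)$. Since $\omega$ is decreasing, $\hat w_j\le w_j$, and hence $\hat\ell_j\ge\ell_j$ for all $j$. If \eqref{oracle} also holds, then for all $k$ and all $y\ge1\vee x_k$,
\[
V_k\le N(x_k)\le N(y)\le\Psi(y,\hat\ell_{\scl y}).
\]
The two events hold together with probability at least $1-\delta$. \qed

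\subsection{Proof of Theorem~\ref{th:rate}}\label{pf:rate}

Let $y=\alpha\hr_\alpha$ and $\Gamma=\hr_\alpha/(1\vee\hr_a)\ge1$. If $y<1$, then $\hr_\alpha<1/\gamma$, and \eqref{rate} is trivial once $C\ge1/\gamma$. Otherwise $y\ge1\vee x_{\hk_\alpha}$, so $\Loc_\alpha\le\Psi(y,\hat\ell_j)/\hr_\alpha$ with $j=\scl y$. It remains to show that $\hat\ell_j\le\ell$.

Let $n_0$ be given by Lemma~\ref{lem:sand} with $\gamma/3$ in place of $\gamma$ and with $\theta=1/2$. Put $C_1=\max\{\log n_0,\,1+\log(6/\gamma)\}$. We claim that
\begin{equation}\label{wlow}
\hat w_j\ge(\gamma/3)\,\omega(\log\Gamma+C_1).
\end{equation}
If $\hr_a<n_0$, then $j\le\log\hr_\alpha\le\log\Gamma+\log n_0$, and the first term of \eqref{weight} suffices. If $\hr_a\ge n_0$, consider $q\in[a+\gamma/3,\alpha-\gamma/3]$, an interval of length at least $\gamma/3$. The lemma gives $q\rho^-(q)\ge\gamma\hr_a/6$ and $q\rho^+(q)\le3y/2$. Therefore
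\[
j-J^-(q)\le\log\Gamma+\log(6/\gamma)+1,\qquad J^+(q)-j\le1,
\]
and the integral in \eqref{weight} gives \eqref{wlow}.

Since $1+\log\Gamma=e^\Lambda$, we have $\log\Gamma+C_1+2\le(C_1+2)e^\Lambda$. So \eqref{wlow} implies
\[
\log\frac3{\delta\hat w_j}\le\Lambda+2\log(1+\Lambda)+C_2,
\]
with $C_2$ depending only on $\gamma,\delta,B$. Applying $\varphi$ adds at most $\log(1+\Lambda)$ plus a constant. \qed

\subsection{Proof of Theorem~\ref{th:foc}}\label{pf:foc}

\emph{Coverage.} Condition on $\cA$ and let $\xi=1\vee((1-\eps^2)\alpha_0\rho(\alpha_0))$, which is then deterministic and at most $m$. By Section~\ref{pf:valid} at level $\delta_0$, with probability at least $1-\delta_0$, the envelope Loc covers and $\xi\in[\xi^-,\xi^+]$. With probability at least $1-\delta_1$, we have $N(\xi)\le Q(\xi)$.

There is a process $N'$ with the law of $N$ such that $N(\xi+h)-N(\xi)\le N'(h+B)$ for all $h\ge0$. In the top-$k$ setting it is built from the variables $U_i-\xi/m$ modulo $1$, and in the pre-ordered setting from the $G_i$ with $i>\xi/B$. Apply Lemma~\ref{lem:line} to $N'$ with $u=1/(\eps\sqrt\xi)$ and $\ell=\log(1/\delta_0)$. On the intersection of the three events, $V_k\le N(x_k\vee\xi)\le\Xi(\xi,x_k)$ for all $k$. The total error probability is at most $2\delta_0+\delta_1=\delta$.

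\emph{Accuracy.} Inequality \eqref{rate} is inherited from Loc. Consider now a regular sequence of models and let $y=\alpha_0\hr_{\alpha_0}$. Lemma~\ref{lem:sand} and regularity give $\rho^\pm(\alpha_0)/\hr_{\alpha_0}\to1$, so $\xi^\pm/y\to1-\eps^2$ in probability. In particular, $\xi^+\le y\le\alpha_0m$ with probability tending to $1$.

The variable $N(\xi)$ has mean at most $\xi$ and variance at most $\sigma^2\xi$. It is asymptotically normal whenever $\xi\to\infty$ with $\xi\le\alpha_0m$. As $z_{\delta_1}>0$, it follows that $Q(\xi)\le\xi+(\sigma z_{\delta_1}+o(1))\sqrt\xi$, uniformly in this range. Hence, uniformly in $\xi\in[\xi^-,\xi^+]$,
\[
\Xi(\xi,x_{\hk_{\alpha_0}})\le\Xi(\xi,y)\le y+\sqrt y\,\Big(\sigma z_{\delta_1}+\frac{\eps}{2\sqrt{1-\eps^2}}+\sigma^2\eps\log\frac1{\delta_0}+o_P(1)\Big).
\]
Choose $\delta_1$ with $z_{\delta_1}<z$, then $\eps$ so small that the deterministic terms in the parentheses sum to less than $\sigma z$. Dividing by $\hr_{\alpha_0}$ gives \eqref{sharp}. \qed

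\subsection{Proof of Theorem~\ref{th:lower}}\label{pf:lower}

We first record a general bound. If BH makes $S$ true discoveries, then $\hr_\alpha\le S+N(\alpha\hr_\alpha)$ by Lemma~\ref{lem:dom}. Lemma~\ref{lem:line} with $u=(1-\alpha)/\alpha$ then gives
\begin{equation}\label{tight}
\hr_\alpha\le2S/(1-\alpha)+O_P(1).
\end{equation}

Drop the index $m$ and set
\[
k_-=\lceil n\Gamma^{1/3}\rceil,\quad k_+=\lfloor n\Gamma^{2/3}\rfloor,\quad
z=\sqrt{2(1-\eps)\log\log\Gamma},\quad f(k)=(1-\alpha)k-z\sqrt{\alpha k}.
\]
Since $z^2=o(k_-)$, for large $m$ the function $f$ is increasing on $[k_-,\infty)$ and $f(k_-)\ge n+1$. Let $S_k=\lfloor f((k\vee k_-)\wedge k_+)\rfloor$. Place $S_0$ non-null $p$-values at $0$, and $S_k-S_{k-1}$ of them at $\alpha k/m$ for each $k\ge1$. Thus $m_1\le k_+$. The other $p$-values are null and i.i.d.\ uniform; let $V(y)$ be the number of them in $[0,y/m]$.

Clearly $\hr_a\ge S_0\ge n$. By \eqref{tight}, $\hr_\alpha\le n\Gamma$ with probability tending to $1$.

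Let $M=\lfloor\log\Gamma/(7\log\log\Gamma)\rfloor$ and $k_i=k_-M^{2i}$ for $1\le i\le M$. Then $\log M\sim\log\log\Gamma$, and $k_M\le k_-\Gamma^{2/7}\le k_+$ for large $m$. Also $(m_1/m)\sqrt{k_M}\le(n\Gamma)^{3/2}/m\to0$. Apply Lemma~\ref{lem:lil} with $y_i=\alpha k_i$ and with $\eps/2$ in place of $\eps$. With probability tending to $1$, there is an $i$ such that
\[
V(\alpha k_i)\ge\alpha k_i+z\sqrt{\alpha k_i}+1,\qquad\text{and hence}\qquad V(\alpha k_i)+S_{k_i}\ge k_i .
\]
On this event $\hr_\alpha\ge k_i\ge k_-$. The number of false discoveries of BH is then
\[
\hr_\alpha-S_{\hr_\alpha}\ge\hr_\alpha-f(\hr_\alpha)=\alpha\hr_\alpha+z\sqrt{\alpha\hr_\alpha},
\]
which is \eqref{lower}. Intersecting with the coverage event gives the last assertion. \qed

\medskip
For Remark~\ref{rem:dep}, take the first such $i$, put $S_{k_i}$ non-null $p$-values at $0$, and put the others at $1$. We still have $\hr_\alpha\ge k_i$, and \eqref{lower} holds because $S_{k_i}\le f(\hr_\alpha)$. Now $\hr_a\ge S_{k_i}$, so $\hr_\alpha/\hr_a=O_P(1)$ by \eqref{tight}, whose proof involves only the null $p$-values. A valid envelope therefore cannot satisfy \eqref{rate} in this model.

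\subsection{Proof of Proposition~\ref{prop:gauss}}\label{pf:gauss}

Let $r(t)=\#\{i:p_i\le t\}$, and assume first that $\beta>0$. For fixed $v>0$, we have $\Phib^{-1}(\alpha vm_1/m)=\sqrt{2\beta\log m}+o(1)$. By Chebyshev's inequality,
\[
r(\alpha vm_1/m)/m_1\to\alpha v+\Phi(b)
\]
in probability. By monotonicity, the convergence is uniform on compact subsets of $(0,\infty)$. Moreover $\hr_\alpha=\max\{k:r(\alpha k/m)\ge k\}$, and $\hr_\alpha/m_1$ is tight by \eqref{tight}. So $\hr_\alpha/m_1$ converges to the solution of $\alpha v+\Phi(b)=v$, which proves (ii).

If $\beta=0$ and $a\in(0,1)$, choose $t>0$ with $c\,\Phib(\Phib^{-1}(t)-b)>t/a$. This is possible because the Gaussian likelihood ratio is unbounded. With probability tending to $1$, $r(t)\ge mt/a$, and then $\hr_a\ge r(t)$. Thus $m^{1-\beta}/\hr_a=O_P(1)$ for all $\beta\in[0,1)$, and Corollary~\ref{cor}(ii) gives (i).

For (iii) we prove a central limit theorem; see \citet{Neuvial} for the dense case. Let $V(y)=\#\{i\in\cH_0:mp_i\le y\}$, $\hat y=\alpha\hr_\alpha$ and $y^*=\alpha m_1\Phi(b)/(1-\alpha)$. By (ii), there are deterministic $y_\pm\sim y^*$ with $\P(y_-\le\hat y\le y_+)\to1$. As $y$ decreases, $V(y)/y$ is a martingale with mean $\pi_0$ and variance $\pi_0(1/y-1/m)$. Doob's inequality gives
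\[
\E\sup_{y\in[y_-,y_+]}\Big(\frac{V(y)}y-\frac{V(y_+)}{y_+}\Big)^2\le4\Big(\frac1{y_-}-\frac1{y_+}\Big)=o(1/y^*).
\]
Combined with the binomial central limit theorem at $y_+$, this shows that $\sqrt{\hat y}\,(V(\hat y)/\hat y-\pi_0)$ is asymptotically standard normal. Since $\FDP_\alpha=\alpha V(\hat y)/\hat y$, this variable equals $\sqrt{\hr_\alpha/\alpha}\,(\FDP_\alpha-\pi_0\alpha)$. Intersecting with the coverage event proves the first claim of (iii). The second follows because $(1-\pi_0)\sqrt{\hr_\alpha}=O_P(m^{(1-3\beta)/2})$. \qed

\subsection{Proof of Proposition~\ref{prop:adapt}}\label{pf:adapt}

By Hoeffding's inequality, $\P(\hat m_0\ge m_0)\ge1-\delta'$. With the variables $U_i$ of Lemma~\ref{lem:dom}, let $N_0(y)=\#\{i\in\cH_0:m_0U_i\le y\}$. Then $V_k\le N_0(m_0p_{(k)})$. Given $\cA$, this is the process $N$ with $m_0$ in place of $m$, so \eqref{oracle} holds for $N_0$ with the same probability. The coverage follows as in Section~\ref{pf:valid}.

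For the rate, repeat Section~\ref{pf:rate} with $y=\alpha\hr_\alpha\hat m_0/m$. This lowers $j$ by at most $1+\log(m/\hat m_0)=O_P(1)$, and $\Gamma=O_P(1)$ by Proposition~\ref{prop:gauss}(ii). So the bound is at most $\alpha\hat m_0/m+O_P(\hr_\alpha^{-1/2})$. A non-null $p$-value exceeds $1/2$ with probability $\Phib(\mu_m)\le m^{-\beta}$, hence $\hat m_0/m=\pi_0+O_P(m^{-1/2}+m^{-2\beta})$. Finally, $2\beta\ge(1-\beta)/2$ when $\beta\ge1/5$. \qed

\subsection{Proof of Proposition~\ref{prop:fixed}}\label{pf:fixed}

Let $z=\sqrt{2(1-\eps/2)\log\log m}$, $M=\lfloor\log m/(\log\log m)^2\rfloor$ and
\[
A_m=\big\{y\in[\log^2m,\ m/\log m]:g_m(y)\le y+z\sqrt y\big\}.
\]
For large $m$, the set $A_m$ cannot contain $M$ points with successive ratios at least $M^2$. Otherwise Lemma~\ref{lem:lil}, with $m_0=m$ and $\eps/4$ in place of $\eps$, would show that the coverage of $g_m$ tends to $0$ along a subsequence. By taking a maximal family of such points, we cover $\log A_m$ with $M$ intervals of length $4\log M$.

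Let $E_m$ be the set of $\beta$ for which $A_m$ meets $I_m(\beta)=[m^{1-\beta}/\log m,\ m^{1-\beta}\log m]$. Its outer measure is at most
\[
M(4\log M+2\log\log m)/\log m\le6/\log\log m .
\]
Choose a subsequence along which these bounds are summable. By the Borel--Cantelli lemma, almost every $\beta\in(0,1)$ eventually lies outside $E_m$ along it.

Fix such a $\beta$ and let $x=mp_{(\hk_\alpha)}$. The interval $(x/m,\alpha\hr_\alpha/m]$ contains no $p$-value, and the largest spacing of the null $p$-values is $O_P(\log m/m)$. So $x=\alpha\hr_\alpha-O_P(\log m)$. By Proposition~\ref{prop:gauss}(ii), with probability tending to $1$ we have $x\in I_m(\beta)\subset[\log^2m,\,m/\log m]\setminus A_m$. Then
\[
g_m(x)>x+z\sqrt x=\alpha\hr_\alpha+(1-o_P(1))\,z\sqrt{\alpha\hr_\alpha},
\]
and we conclude by dividing by $\hr_\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:presharp}}\label{pf:presharp}

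By the strong law of large numbers, $r_{m_1+i}-m_1-si$ and $x_{m_1+i}-si$ are $o_P(m_1+i)$, uniformly in $i\ge0$. Hence $\hr_\alpha/m_1\to1/(1-\alpha)$ in probability for each $\alpha$, which gives regularity. It also follows that $m_1\le\hk_\alpha<m$ with probability tending to $1$.

On this event, write $k=\hk_\alpha$. Maximality of $k$ forces $p_{k+1}>\lambda$ and $x_k\le\alpha\hr_\alpha<x_k+B$. Let $G_i$ count the null $p$-values at most $s$ lying between the $(i-1)$-th and the $i$-th $p$-value above $\lambda$, in an infinite extension of the sequence. These variables are distributed as in \eqref{convpre}, and $V_k=G_1+\dots+G_{x_k/B}$.

The number of terms, divided by $m_1$, converges in probability to a positive constant. The central limit theorem for i.i.d.\ sums remains valid for such a random number of terms \citep{Ans}. So $(V_k-x_k)/(\sigma\sqrt{x_k})$ is asymptotically standard normal, and therefore so is $\sigma^{-1}\sqrt{\hr_\alpha/\alpha}\,(\FDP_\alpha-\alpha)$. Intersecting with the coverage event concludes the proof. \qed

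\section{Tools of independent interest}

\subsection{A dominating process}

The coupling below is standard.

\begin{lemma}\label{lem:dom}
In both settings, on an enlarged probability space, there is a version of $N$ that is independent of $\cA$ and satisfies $V_k\le N(x_k)$ for all $k$.
\end{lemma}

\begin{proof}
Given $\cA$, the randomized probability integral transform yields i.i.d.\ uniform variables $U_i\le p_i$ for $i\in\cH_0$. In the top-$k$ setting, add $m_1$ fresh uniform variables.

In the pre-ordered setting, list the $U_i$ in order and append infinitely many fresh ones. Let $G_j$ count the terms at most $s$ between the $(j-1)$-th and the $j$-th term above $\lambda$. The $G_j$ are i.i.d.\ with the stated law, because $s/(s+1-\lambda)=B/(1+B)$. At most $d_k$ nulls $i\le k$ have $U_i>\lambda$, so $V_k\le G_1+\dots+G_{1+d_k}=N(x_k)$.
\end{proof}

\subsection{Boundary crossing on one scale}

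Linear boundaries of the next kind are the basis of \citet{KR}. For the top-$k$ case we use the reverse martingale of \citet{Reeve}.

\begin{lemma}\label{lem:line}
In both settings, for all $u,\ell>0$, with probability at least $1-e^{-\ell}$,
\[
N(y)\le(1+u/2)\,y+\sigma^2\ell\,(1+1/u)\quad\text{for all }y\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Top-$k$.} Only $y\in(0,m]$ matters. Let $v=2\ell/u$. For $y'<y$, given the path of $N$ on $[y,m]$, the variable $N(y')$ is binomial with parameters $N(y)$ and $y'/y$. Hence $(1+v/y)^{N(y)}$ is a martingale as $y$ decreases, started at $(1+v/m)^m\le e^v$. We apply Ville's inequality and use $\log(1+t)\ge2t/(2+t)$. With probability at least $1-e^{-\ell}$, for all $y$,
\[
N(y)\le\frac{v+\ell}{\log(1+v/y)}\le(v+\ell)\Big(\frac yv+\frac12\Big)=\Big(1+\frac u2\Big)y+\frac\ell u+\frac\ell2 .
\]

\emph{Pre-ordered.} Let $\psi(\theta)=\log\E e^{\theta G_1}=-\log(1+B-Be^\theta)$. For $0\le\theta<1/\sigma^2$,
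\[
\psi'(\theta)=\frac B{(1+B)e^{-\theta}-B}\le\frac B{1-\sigma^2\theta}.
\]
Take $\sigma^2\theta=u/(1+u)$. Integrating gives $\psi(\theta)/\theta\le B(1+u)\log(1+u)/u\le B(1+u/2)$. By Ville's inequality, with probability at least $1-e^{-\ell}$, we have $G_1+\dots+G_n\le n\psi(\theta)/\theta+\ell/\theta$ for all $n$. Taking $n=\lfloor y/B\rfloor$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:block}
For $j\ge0$ and $L>0$, with probability at least $1-e^{-L}$, we have $N(y)\le\Psi(y,\varphi(L))$ for all $y\in[e^j,e^{j+1}]$.
\end{lemma}

\begin{proof}
Let $M=\lceil\sqrt L\rceil$, $\ell=L+\log M$ and $y_i=e^{j+(i-1/2)/M}$ for $1\le i\le M$. Apply Lemma~\ref{lem:line} with each $u_i=\sigma\sqrt{2\ell/y_i}$. The total error probability is at most $Me^{-\ell}=e^{-L}$. Every $y$ in the interval satisfies $|\log(y/y_i)|\le1/(2M)$ for some $i$, and then
\[
N(y)\le y+\sigma\sqrt{2y\ell}\,\cosh\big(\tfrac12\log(y/y_i)\big)+\sigma^2\ell\le\Psi\big(y,\ \ell\cosh^2(1/(4M))\big).
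\]
Since $\sinh^2(1/(4M))\le1/(15M^2)$ and $\ell\le2M^2$, the last argument is at most $L+\log M+2/15$. Finally, $e^{2/15}M\le1.15\,(1+\sqrt L)\le2+L$.
\end{proof}

\subsection{A confidence band for the mean of a counting process}

\begin{lemma}\label{lem:pilot}
Let $Z$ be a finite sum of independent, nondecreasing, $\{0,1\}$-valued processes indexed by a subset of $\mathbb R$, and let $\mu(t)=\E Z(t)$. In the notation \eqref{pm}, with probability at least $1-\delta/6$, we have $Z(t)^-\le\mu(t)\le Z(t)^+$ for all $t$.
\end{lemma}

\begin{proof}
We have $\E e^{\theta Z(t)}\le\exp(\mu(t)(e^\theta-1))$ for all real $\theta$, and $v\log v-v+1\ge(\sqrt v-1)^2$ for $v\ge0$. By Chernoff's method, $\exp(-(\sqrt{\mu(t)}-\sqrt n)^2)$ therefore bounds $\P(Z(t)\le n)$ when $n\le\mu(t)$, and bounds $\P(Z(t)\ge n)$ when $n\ge\mu(t)$.

Fix an integer $n\ge0$. For each $t$ with $\mu(t)>n^+$, the event $\{Z(t)\le n\}$ has probability at most $e^{-\eta_n}$. These events are nested, so their union obeys the same bound. The same is true of the union of the events $\{Z(t)\ge n\}$ over the $t$ with $\mu(t)<n^-$. If the conclusion fails at some $t$, then one of these two unions occurs for $n=Z(t)$. It remains to note that $2\sum_{n\ge0}e^{-\eta_n}=\delta/6$.
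\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:sand}
For $\gamma,\theta\in(0,1)$ there is $n_0\ge1$, depending only on $\gamma,\theta,\delta,B$, such that in both settings, for all data and all $a,q,a'\in(0,1)$:
\begin{itemize}
\item[(i)] if $a\le q-\gamma$ and $\hr_a\ge n_0$, then $\rho^-(q)\ge(1-\theta)\hr_a$;
\item[(ii)] if $a'\ge q+\gamma$, then $\rho^+(q)\le(1+\theta)(\hr_{a'}\vee n_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=\min(\theta/2,\gamma/5)$. Since $\eta_n=o(n)$, there is $A=A(\tau,\delta)\ge1$ such that, for all $n$ and $k$,
\[
|n^\pm-n|\le\tau n+A,\qquad\text{and hence}\qquad|x_k^\pm-x_k|\le\tau x_k+BA .
\]
Put $n_0=\max\{2A/\theta,\ 4(1+B)A/\gamma\}$.

For (i), take $k=\hk_a$, so that $x_k\le ar_k$ and $r_k=\hr_a$. Then $qr_k^--x_k^+\ge(\gamma-2\tau)r_k-(1+B)A\ge0$. Hence $\rho^-(q)\ge r_k^-\ge(1-\theta)r_k$.

For (ii), let $k$ satisfy $x_k^-\le qr_k^+$. Since $(1+\tau)/(1-\tau)\le1+\gamma/2$, we get $x_k\le(q+\gamma/2)r_k+2(1+B)A$. If $r_k\ge n_0$, this is at most $a'r_k$, so $r_k\le\hr_{a'}$. In all cases $r_k\le\hr_{a'}\vee n_0$, and thus $r_k^+\le(1+\theta)(\hr_{a'}\vee n_0)$.
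\end{proof}

The last lemma is a finite version of the lower half of the law of the iterated logarithm, proved in the classical way.

\begin{lemma}\label{lem:lil}
Let $V(y)=\#\{i\le m_0:mU_i\le y\}$ for i.i.d.\ uniform $U_i$ and $m_0\le m$. Let $M\to\infty$ as $m\to\infty$, and let $y_1,\dots,y_M$, depending on $m$, satisfy
\[
y_1\ge M^2,\qquad y_{i+1}\ge M^2y_i,\qquad y_M=o(m),\qquad(1-m_0/m)\sqrt{y_M}\to0 .
\]
Then, for each $\eps\in(0,1)$, $\ \P\big(\exists i\le M:\ V(y_i)>y_i+\sqrt{2(1-\eps)y_i\log M}\big)\to1$.
\end{lemma}

\begin{proof}
Let $z=\sqrt{2(1-\eps)\log M}$, $y_0=0$ and $D_i=V(y_i)-V(y_{i-1})$. Then
\[
V(y_i)-y_i=(D_i-\E D_i)+\big(V(y_{i-1})-\E V(y_{i-1})\big)-(1-m_0/m)y_i .
\]
For large $m$, the last term is at least $-\sqrt{y_i}$. By Chebyshev's inequality, so is the middle term for all $i$, except on an event of probability at most $1/M$.

The variable $D_i$ is binomial with variance $(1+o(1))y_i$, uniformly in $i$. By the Berry--Esseen theorem, for large $m$,
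\[
\P\big(D_i-\E D_i>(z+2)\sqrt{y_i}\big)\ge\Phib\big((1+o(1))(z+2)\big)-O(1/M)\ge M^{-1+\eps/2}.
\]
Multinomial counts are negatively associated \citep{JP}, so $\P(\forall i,\,D_i\le t_i)\le\prod_i\P(D_i\le t_i)$ for any reals $t_i$. The probability that none of the $M$ displayed events occurs is therefore at most $\exp(-M^{\eps/2})$.
\end{proof}

\end{document}
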